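\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title{One Nonresonant Symmetry Implies the Painlev\'e Property:\\
Meromorphic Continuation, the WTC Test\\ and Traveling-Wave Genus for Evolution Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
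We consider evolution systems
\[
 u_t=A\,\partial_x^nu+f(u,u_x,\dots,\partial_x^{n-1}u),\qquad n\ge2,
\]
with any number of components, an invertible diagonal matrix $A$ and a holomorphic nonlinearity $f$. We prove that a single higher symmetry, subject to an explicit nonresonance condition on its leading term, forces the Painlev\'e property. For every local holomorphic solution, $u_x$ and $u_t$ continue meromorphically to the whole $x$-plane after multiplication by an explicit gauge factor. The factor is trivial when $f$ does not contain $\partial_x^{n-1}u$. No Lax pair, hierarchy or boundary condition is assumed. For scalar equations, nonresonance means that the two orders are coprime, and a version of the theorem holds for fully nonlinear equations after a reciprocal transformation.

When the gauge factor is trivial, it follows that branching of $u_x$ detected at any step of the Weiss--Tabor--Carnevale test excludes nonresonant symmetries of all orders. So does a traveling wave whose derivatives parametrize a curve of genus at least two. The coincidence of the Painlev\'e and elliptic thresholds for polynomial generalized KdV equations is a special case.
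\end{abstract}

\section{Introduction}
Two tests dominate the search for integrable evolution equations. The Painlev\'e test of Ablowitz--Ramani--Segur and Weiss--Tabor--Carnevale (WTC) asks that movable singularities be poles \cite{ARS,WTC,Hone}. The symmetry test asks for a commuting flow of higher order \cite{IS,Fokas,MSS}, and underlies classifications of multicomponent systems such as \cite{TW,MNW}. The two tests agree on many examples. We know of no general theorem that derives the first from the second.

Salas \cite{Salas} recently examined the family
\begin{equation}
 u_t+P_m(u)u_x+\kappa u_{xxx}=0,\qquad \deg P_m=m\ge1,\quad\kappa\ne0.
 \label{eq:gkdv}
\end{equation}
He observed that the WTC exponent $-2/m$ is an integer exactly when the generic traveling-wave curve is elliptic, namely in the KdV and modified KdV cases $m=1,2$. As he points out, this calculation does not make a failed Painlev\'e test a proof of nonintegrability. That would require a theorem saying that integrability forces meromorphy.

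The known theorems of this kind start from a spectral problem. McLeod and Olver \cite{MO} treated solutions produced by a Gelfand--Levitan equation, and Segal and Wilson \cite{SW} those produced by their Grassmannian. The closest result to ours is due to Domrin \cite{Domrin}. It concerns soliton equations given by a flat connection whose $x$-part is linear in a spectral parameter and whose $t$-part is a polynomial of degree at least two. He proved that all their local holomorphic solutions are globally meromorphic in $x$. Further equations and their reductions are treated in \cite{DSS}.

Here we replace the spectral problem by one symmetry. Write $u=(u^1,\dots,u^N)$ and $u_i=\partial_x^iu$, and suppose that the flows
\begin{align}
 u_t&=K=Au_n+f(u,\dots,u_{n-1}),& n&\ge2,\label{eq:K}\\
 u_\tau&=G=Bu_j+g(u,\dots,u_{j-1}),& j&\ge2,\label{eq:G}
\end{align}
commute. The functions $f,g$ are holomorphic, the matrices $A,B$ are constant, and $A=\operatorname{diag}(a_1,\dots,a_N)$ is invertible. Then $B$ commutes with $A$, so we may take it triangular, with diagonal entries $b_1,\dots,b_N$. We call $G$ \emph{nonresonant} if
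\begin{equation}
 \gcd(n,j)=1,\qquad \det B\ne0,\qquad
 \frac{b_\alpha^{\,n}}{a_\alpha^{\,j}}\ne\frac{b_\beta^{\,n}}{a_\beta^{\,j}}
 \ \text{ whenever }(a_\alpha,b_\alpha)\ne(a_\beta,b_\beta).
 \label{eq:NR}
\end{equation}
For scalar equations, and whenever $A=B=I$, this says only that $n$ and $j$ are coprime. The main case of our result reads as follows.
\begin{quote}
\emph{If $f$ does not contain $u_{n-1}$ and \eqref{eq:K} has one nonresonant symmetry, then for every local holomorphic solution the derivatives $u_x$ and $u_t$ continue meromorphically to all $x\in\C$.}
\end{quote}
The hypothesis is a single identity between $K$ and $G$. For systems, one symmetry need not belong to an infinite hierarchy \cite{BSW}, and no hierarchy is used below. We do not claim a converse.

The results come in three groups. Theorem~\ref{thm:main} is the continuation theorem for all systems \eqref{eq:K}. Theorem~\ref{thm:scalar} is its counterpart for fully nonlinear scalar equations. Theorem~\ref{thm:wtc} and Corollary~\ref{cor:genus} turn the WTC test and the traveling-wave genus into rigorous obstructions, which Section~\ref{sec:example} applies to \eqref{eq:gkdv} and its multicomponent analogues.

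Several tools are borrowed. The commutation of linearized operators is the basis of the symmetry approach \cite{IS,MSS}. Formal block diagonalization goes back at least to \cite{DS}, and our symbol norms are modeled on those of Boutet de Monvel and Kr\'ee \cite{BK}. The passage from Gevrey bounds to meromorphy through a Fredholm problem follows the ideas of \cite{SW,Domrin}. The new point is the origin of the Gevrey bounds. The flow \eqref{eq:G} generally exists only as a divergent series in $\tau$, but its divergence is mild enough for it to replace the spectral problem.

\section{The symmetry flow and the linearized equation}
A \emph{differential function} is a holomorphic function of finitely many $u_i$. We fix a connected domain of jets on which $K$ and $G$ are defined, and consider solutions whose jets lie in it. Put
\[
 D_t=\sum_iD_x^i(K)\cdot\frac{\partial}{\partial u_i},\qquad
 D_\tau=\sum_iD_x^i(G)\cdot\frac{\partial}{\partial u_i},\qquad
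 K'=\sum_i\frac{\partial K}{\partial u_i}D_x^i ,
\]
and define $G'$ likewise. The function $G$ is a \emph{symmetry} if $D_tG=D_\tau K$, or equivalently $[D_t,D_\tau]=0$. The Fr\'echet derivative of this identity is
\begin{equation}
 D_t(G')-D_\tau(K')=[K',G'].
 \label{eq:frechet}
\end{equation}
For \eqref{eq:K}--\eqref{eq:G}, its coefficient of $D_x^{n+j}$ gives $[A,B]=0$.

For an $N\times N$ matrix $X$, let $X^\natural$ be obtained by erasing the entries $X_{\alpha\beta}$ with $a_\alpha\ne a_\beta$. We call \eqref{eq:K} \emph{normalized} if $(\partial f/\partial u_{n-1})^\natural=0$.

Let $u$ be a holomorphic solution of $u_t=K$ on $V\times\DD$, where $V\ni0$ is a disc in the $x$-plane and $\DD$ is a disc in the $t$-plane. For a differential function $X$ set
\[
 \widehat X=\sum_{s\ge0}\frac{\tau^s}{s!}\,(D_\tau^sX)[u]\ \in\ \cR:=\mathcal O(\DD)[[x,\tau]].
\]

\begin{proposition}[Commuting linearizations]\label{prop:ZS}
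Let $L$ and $M$ be obtained from $K'$ and $G'$ by applying $X\mapsto\widehat X$ to their coefficients. Then
\begin{equation}
 [\partial_t-L,\ \partial_\tau-M]=0.
 \label{eq:ZS}
\end{equation}
\end{proposition}

\begin{proof}
The map $X\mapsto\widehat X$ is the exponential of a derivation followed by evaluation, so it respects products and holomorphic substitutions. Since $D_x,D_t,D_\tau$ commute, it turns them into $\partial_x,\partial_t,\partial_\tau$. Now apply it to \eqref{eq:frechet}.
\end{proof}

At $\tau=0$, the equation $\psi_t=L\psi$ is the linearization about $u$. Both $u_x$ and $u_t$ solve it.

\section{Gevrey regularity of the symmetry flow}
We work near an arbitrary point of $\DD$, which we translate to $t=0$. Set
\begin{equation}
 \theta=\lceil j/n\rceil,\qquad \sigma=\theta/j,\qquad\text{so that}\quad \frac1n\le\sigma<1 .
 \label{eq:sigma}
\end{equation}
The strict inequality holds because $n,j\ge2$.

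\subsection{Symbols and norms}
Let $k$ stand for $\partial_t^{1/n}$. A \emph{symbol} is a formal series $\sum_{r\le r_0}a_rk^r$ whose coefficients are matrices over $\cR$ or $\C[[t,\tau]]$. Symbols are multiplied by the rule
\begin{equation}
 k^ra=\sum_{e\ge0}\binom{r/n}{e}(\partial_t^ea)\,k^{r-ne}.
 \label{eq:leibniz}
\end{equation}
Differential operators in $t$ are symbols, with $\partial_t=k^n$. For $a=\sum_{l\ge0}a_l(t,\tau)k^{-l}$ and positive $\eps=(\eps_0,\eps_1,\eps_2)$ define
\begin{equation}
 \|a\|=\sum_{l,q,s\ge0}\bigl|\partial_t^q\partial_\tau^sa_l(0,0)\bigr|\,
 \frac{\eps_0^{\,l}\eps_1^{\,q}\eps_2^{\,s}}{\nu(l,q,s)!},\qquad
 \nu(l,q,s)=\lfloor\sigma l+q+\theta s\rfloor,
 \label{eq:norm}
\end{equation}
where $|\cdot|$ is the operator norm of a matrix.

\begin{proposition}[Norm estimates]\label{prop:norm}
If $\eps_0^n\le\eps_1/2$, then
\begin{align}
 \|ab\|&\le2\|a\|\,\|b\|,\label{eq:n1}\\
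 \|k^rak^{-r}-a\|&\le C_r\,\eps_0^n\eps_1^{-1}\|a\|\qquad(r\in\mathbb Z),\label{eq:n2}\\
 \|(\partial_\tau a)k^{-j}\|&\le\eps_0^{\,j}\eps_2^{-1}\|a\|,\label{eq:n3}\\
 \Bigl\|\partial_t^q\int_0^\tau a\Bigr\|&\le\eps_2\,\eps_1^{-q}\|a\|\qquad(0\le q\le\theta).\label{eq:n4}
\end{align}
\end{proposition}

\begin{proof}
Estimate \eqref{eq:n1} is proved in Appendix~\ref{app:product}. The map $a\mapsto(\partial_t^ea)k^{-ne}$ and the maps in \eqref{eq:n3} and \eqref{eq:n4} shift the index $(l,q,s)$ by $(ne,-e,0)$, $(j,0,-1)$ and $(0,-q,1)$, respectively. By \eqref{eq:sigma}, none of these shifts decreases $\nu$. This gives \eqref{eq:n3} and \eqref{eq:n4}. Together with \eqref{eq:leibniz} it gives \eqref{eq:n2}, with $C_r=\sum_{e\ge1}2^{1-e}\bigl|\binom{r/n}{e}\bigr|$.
\end{proof}

Let $\cG$ consist of the symbols whose norm is finite for some $\eps$. It is closed under products and under conjugation by powers of $k$. It is closed under $\partial_t$, since halving $\eps$ absorbs the extra factor $\nu$. For $a\in\cG$ we have $\|a-a_0(0,0)\|\to0$ as $\eps\to0$. Hence a holomorphic function of finitely many scalar, $k$-independent elements of $\cG$ lies in $\cG$.

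\subsection{The estimate on the line $x=0$}
The next statement does not use the semilinear form of $K$ and $G$.

\begin{proposition}[Gevrey flow]\label{prop:flow}
Let $K$ have order $n$, with $\partial K/\partial u_n$ invertible along $u$, and let $G$ be a symmetry of order $j$. Then $\widehat X|_{x=0}\in\cG$ for every differential function $X$.
\end{proposition}

\begin{proof}
The functions $D_t^qu_i$ with $0\le i<n$ and $nq+i\le r$ are local coordinates on the space of $r$-jets. Indeed, their Jacobian is block triangular, with diagonal blocks $(\partial K/\partial u_n)^q$. Put $\mathbf u=(u_0,\dots,u_{n-1})$. The function $D_\tau\mathbf u$ has order at most $j+n-1$, and $\lfloor(j+n-1)/n\rfloor=\theta$. Therefore
\[
 D_\tau\mathbf u=\Phi(\mathbf u,D_t\mathbf u,\dots,D_t^\theta\mathbf u)
\]
near the jet of $u$ at the origin, with $\Phi$ holomorphic. Thus $v=\widehat{\mathbf u}|_{x=0}$ is the unique formal solution of $v_\tau=\Phi(v,\dots,\partial_t^\theta v)$ with the holomorphic initial value $v^0(t)=\mathbf u(0,t)$.

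Write $v=v^0+\int_0^\tau w$. The equation becomes
\begin{equation}
 w=\Phi\Bigl(\bigl(\partial_t^qv^0+\partial_t^q\textstyle\int_0^\tau w\bigr)_{0\le q\le\theta}\Bigr).
 \label{eq:fixed}
\end{equation}
By \eqref{eq:n1}, there are $\delta,C>0$, independent of $\eps$, such that the Taylor series of $\Phi$ defines a map bounded by $C$, with Lipschitz constant $C$, on the ball of radius $2\delta$ about the constant $(\partial_t^qv^0(0))_q$. Choose $\eps_1$ so that $(\partial_t^qv^0)_q$ is within $\delta$ of this constant. For small $\eps_2$, estimate \eqref{eq:n4} shows that the right side of \eqref{eq:fixed} is a contraction of the ball $\|w\|\le C$. Hence $v\in\cG$.

Finally, $\widehat X|_{x=0}$ is a holomorphic function of finitely many $\partial_t^qv$.
\end{proof}

From here on the argument is linear. Consider operators
\[
 L=A\partial_x^n+\sum_{i<n}L_i\partial_x^i,\qquad M=B\partial_x^j+\sum_{i<j}M_i\partial_x^i
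\]
over $\cR$, with $A,B,n,j$ as in the introduction. We call the pair \emph{admissible} if it satisfies \eqref{eq:NR} and \eqref{eq:ZS}, and if all $\partial_x^pL_i|_{x=0}$ and $\partial_x^pM_i|_{x=0}$, $p\ge0$, lie in $\cG$. By Propositions~\ref{prop:ZS} and~\ref{prop:flow}, a nonresonant symmetry gives an admissible pair along every holomorphic solution.

\section{Block-diagonal normal form}
Fix an admissible pair.

\subsection{First-order form}
Let $\psi_t=L\psi$ and $\Psi=(\psi,\partial_x\psi,\dots,\partial_x^{n-1}\psi)^T$. The equation expresses $\partial_x^r\psi$ as a combination of the $\partial_t^q\partial_x^i\psi$ with $i<n$ and $nq+i\le r$. The term with $nq+i=r$ has coefficient $A^{-q}$. In this way we obtain matrices $\mathsf A,\mathsf B$ of differential operators in $t$ such that
\[
 \Psi_x=\mathsf A\Psi,\qquad (\partial_x^iM\psi)_{0\le i<n}=\mathsf B\Psi .
\]
By \eqref{eq:ZS}, $\partial_\tau-M$ maps formal solutions to formal solutions. So the commutator $[\partial_x-\mathsf A,\partial_\tau-\mathsf B]$, which is a differential operator in $t$ alone, annihilates all solutions $\Psi$. Their values at $x=0$ are arbitrary, so the lowest Taylor coefficient in $x$ of the commutator cannot be nonzero. Hence the commutator vanishes.

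Put $\Delta=\operatorname{diag}(I,kI,\dots,k^{n-1}I)$, $\cA=\Delta^{-1}\mathsf A\Delta$ and $\cB=\Delta^{-1}\mathsf B\Delta$. Then
\begin{equation}
 [\partial_x-\cA,\partial_\tau-\cB]=0,\qquad
 \cA=\Lambda k+\cA_0+O(k^{-1}),\qquad \cB=(\Omega+\beta)k^j,
 \label{eq:AB}
\end{equation}
where
\begin{align*}
 \Lambda(v_0,\dots,v_{n-1})&=(v_1,\dots,v_{n-1},A^{-1}v_0),\qquad \Omega=(I_n\otimes B)\Lambda^j,\\
 \cA_0(v_0,\dots,v_{n-1})&=(0,\dots,0,-A^{-1}L_{n-1}v_{n-1}).
\end{align*}
The symbol $\beta$ is $O(k^{-1})$. Its entries are finite sums of terms $(k^{-i}ck^i)k^{-l}$, where $c$ is a polynomial in derivatives of the coefficients of $L$ and $M$. Therefore $\beta|_{x=0}\in\cG$.

The matrix $\Lambda$ is diagonalizable, with eigenspaces
\[
 E_\zeta=\{(v,\zeta v,\dots,\zeta^{n-1}v):\ \zeta^nAv=v\}.
\]
We write $X^{\rm d}$ and $X^{\rm o}$ for the block-diagonal and off-diagonal parts of $X$ with respect to $\bigoplus E_\zeta$. The $E_\zeta$-component of $(v_0,\dots,v_{n-1})$ has $v=\frac1n\sum_i\zeta^{-i}\pi v_i$, where $\pi$ is the coordinate projection onto $\ker(\zeta^nA-I)$. Consequently
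\begin{equation}
 \cA_0^{\rm d}=I_n\otimes\Bigl(-\frac1nA^{-1}L_{n-1}^\natural\Bigr).
 \label{eq:A0}
\end{equation}

The matrix $\Omega$ preserves $E_\zeta$, and its eigenvalues there are the $b_\alpha\zeta^j$ with $a_\alpha\zeta^n=1$. Suppose that $b_\alpha\zeta^j=b_{\alpha'}\eta^j$ with $a_\alpha\zeta^n=a_{\alpha'}\eta^n=1$. Taking $n$th powers and using \eqref{eq:NR} gives $(a_\alpha,b_\alpha)=(a_{\alpha'},b_{\alpha'})$. Then $(\zeta/\eta)^n=(\zeta/\eta)^j=1$, so $\zeta=\eta$. The blocks of $\Omega$ thus have disjoint spectra, and
\begin{equation}
 X\mapsto[\Omega,X]\quad\text{is invertible on off-diagonal matrices.}
 \label{eq:ad}
\end{equation}
This is the only use of nonresonance.

\subsection{Diagonalization in the symmetry direction}

\begin{proposition}[Gevrey normal form]\label{prop:diag}
There is a symbol $S=I+O(k^{-1})$ over $\cR$, with $S|_{x=0}\in\cG$, such that
\[
 S^{-1}(\partial_x-\cA)S=\partial_x-\cA_*,\qquad \cA_*=\Lambda k+\cA_0^{\rm d}+O(k^{-1}),
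\]
and $\cA_*$ is block diagonal.
\end{proposition}

\begin{proof}
We diagonalize the $\tau$-equation. Seek $S=I+y$, with $y=O(k^{-1})$ off-diagonal, and a block-diagonal $\cB_*=(\Omega+\gamma)k^j$ such that
\[
 (\partial_\tau-\cB)S=S(\partial_\tau-\cB_*).
\]
With $\tilde y=k^jyk^{-j}$, this reads $y_\tau k^{-j}=(\Omega+\beta)(I+\tilde y)-(I+y)(\Omega+\gamma)$. The diagonal part gives $\gamma=(\beta+\beta\tilde y)^{\rm d}$. The off-diagonal part is
\begin{equation}
 [\Omega,y]=y_\tau k^{-j}-\Omega(\tilde y-y)-(\beta+\beta\tilde y)^{\rm o}+y\,(\beta+\beta\tilde y)^{\rm d}.
 \label{eq:riccati}
\end{equation}
By \eqref{eq:ad}, this determines $y$ uniquely, one power of $k^{-1}$ at a time.

Equation \eqref{eq:riccati} contains no $x$-derivative, so it can be restricted to $x=0$. Choose $\eps$ with $\|\beta|_{x=0}\|<\infty$, keep $\eps_1,\eps_2$ fixed and let $\eps_0\to0$. Then $\|\beta|_{x=0}\|=O(\eps_0)$. By \eqref{eq:n1}--\eqref{eq:n3}, the right side of \eqref{eq:riccati} has norm and Lipschitz constant $O(\eps_0)$ on the ball $\|y\|\le1$. The contraction principle gives a solution in that ball. By formal uniqueness it is $y|_{x=0}$, so $S|_{x=0}\in\cG$.

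Now define $\cA_*$ by $S^{-1}(\partial_x-\cA)S=\partial_x-\cA_*$. By \eqref{eq:AB}, this operator commutes with $\partial_\tau-\cB_*$. Hence $p=\cA_*^{\rm o}$ satisfies $p_\tau=[\cB_*,p]$. If $p$ had a nonzero leading term $p_rk^r$, the coefficient of $k^{r+j}$ would give $[\Omega,p_r]=0$, contrary to \eqref{eq:ad}. So $\cA_*$ is block diagonal.

If $y=y_1k^{-1}+\cdots$, then $\cA_*=\Lambda k+\cA_0+[\Lambda,y_1]+O(k^{-1})$. The commutator is off-diagonal, which gives the stated expansion.
\end{proof}

\subsection{A linear equation for the propagator}
From now on $\tau=0$. Let $S^0=S|_{x=\tau=0}$, and define the \emph{gauge factor} $h$ by
\begin{equation}
 h_x=-\frac1nA^{-1}L_{n-1}^\natural\,h,\qquad h|_{x=0}=I.
 \label{eq:h}
\end{equation}
Let $\mathsf U$ solve $\mathsf U_x=\mathsf A\mathsf U$ with $\mathsf U|_{x=0}=I$. It is a formal power series in $x$ whose coefficients are differential operators in $t$. Its first block row propagates Cauchy data:
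\begin{equation}
 \psi=\sum_{i<n}\mathsf U_{0i}\bigl(\partial_x^i\psi|_{x=0}\bigr)\qquad\text{whenever }\psi_t=L\psi .
 \label{eq:propagate}
\end{equation}
Put
\[
 \chi=h^{-1}(\mathsf U_{00},\,\mathsf U_{01}k,\,\dots,\,\mathsf U_{0,n-1}k^{n-1}),\qquad e_0=(I,0,\dots,0).
\]
Each Taylor coefficient of $\chi$ in $x$ is a polynomial in $k$. Let $\Pi_+$ retain the nonnegative powers of $k$, and let $\Pi_-=1-\Pi_+$.

\begin{proposition}[Factorization identity]\label{prop:factor}
As formal power series in $x$,
\begin{equation}
 \Pi_+\bigl(\chi\,S^0e^{-x\Lambda k}\bigr)=e_0 .
 \label{eq:factor}
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal U=\Delta^{-1}\mathsf U\Delta$ and $Z=S^{-1}\mathcal US^0e^{-x\Lambda k}$. Then
\[
 Z_x=\cA_*Z-Z\Lambda k,\qquad Z|_{x=0}=I.
\]
A block-diagonal symbol $X$ commutes with $\Lambda$. If it has order at most $0$, then $\Lambda kX-X\Lambda k=\Lambda[k,X]$ has order at most $1-n\le-1$. By induction, all Taylor coefficients of $Z$ are block diagonal and of order at most $0$. The part $Z_0$ of order $0$ satisfies $\partial_xZ_0=\cA_0^{\rm d}Z_0$, so $Z_0=I_n\otimes h$ by \eqref{eq:A0}. Thus
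\[
 \mathcal US^0e^{-x\Lambda k}=SZ=I_n\otimes h+O(k^{-1}).
\]
The first block row of $\mathcal U$ is $h\chi$, and \eqref{eq:factor} follows.
\end{proof}

\section{Meromorphic continuation}
In \eqref{eq:factor} the symbol $S^0$ does not depend on $x$, and the exponential is entire in $x$. We solve this equation for $\chi$.

\subsection{The Fredholm problem}
For $0<\rho<1$, let $\cH$ be the Banach space of series $\sum_{r\in\mathbb Z}c_rk^r$, with constant $N\times nN$ matrices $c_r$, for which $\sum_r|c_r|\,\omega_r<\infty$. The weights are
\begin{equation}
 \omega_r=(r!)^\sigma\rho^{-r},\qquad\omega_{-r}=1/\omega_r\qquad(r\ge0).
 \label{eq:weights}
\end{equation}
Put $\cH_\pm=\Pi_\pm\cH$ and write $S^0=I+\sum_{l\ge1}S_l(t)k^{-l}$. By \eqref{eq:leibniz}, the value of $\chi S^0$ at a point $t$ depends only on the value of $\chi$ at that point. It is given by the linear map
\begin{equation}
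 T_t(ck^r)=ck^r+\sum_{l\ge1,\ e\ge0}\binom{r/n}{e}\,c\,\partial_t^eS_l(t)\,k^{r-l-ne}.
 \label{eq:T}
\end{equation}
For a series $w$ in negative powers of $k$, put $J_xw=\Pi_+(we^{-x\Lambda k})\,e^{x\Lambda k}$.

\begin{proposition}[Operator bounds]\label{prop:ops}
There is a disc $\DD'\Subset\DD$ about $0$ such that, for all small $\rho$:
\begin{enumerate}
\item[(a)] $T_t:\cH_+\to\cH$ is holomorphic in $t\in\DD'$, and $\|T_t-I\|\le1/2$;
\item[(b)] $e_0e^{x\Lambda k}\in\cH_+$ and $J_x:\cH_-\to\cH_+$ are entire in $x$, and $J_0=0$;
\item[(c)] if $\Pi^p$ is the projection onto the powers $k^{-1},\dots,k^{-p}$, then $\|J_x-J_x\Pi^p\|\to0$ as $p\to\infty$, locally uniformly in $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from $S^0\in\cG$; the calculation is in Appendix~\ref{app:T}. For $|x|\le R$,
\[
 \|ce^{x\Lambda k}\|\le|c|\sum_{r\ge0}(R|\Lambda|/\rho)^r(r!)^{\sigma-1}=C_R|c|,
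\]
and $C_R$ is finite because $\sigma<1$. Differentiating the definition of $J_x$ in $x$ gives, for $r\ge1$,
\[
 J_x(ck^{-r})=\frac{c\,(-\Lambda)^r}{(r-1)!}\int_0^xz^{r-1}e^{z\Lambda k}\dd z .
\]
Therefore
\[
 \|J_x(ck^{-r})\|\le C_R\,(R|\Lambda|/\rho)^r(r!)^{\sigma-1}\,\|ck^{-r}\| .
\]
The factor on the right tends to zero as $r\to\infty$. This proves (b) and (c).
\end{proof}

\begin{theorem}[Continuation for admissible pairs]\label{thm:linear}
Let $(L,M)$ be admissible, and let $\psi\in\mathcal O(\DD)[[x]]^N$ solve $\psi_t=L|_{\tau=0}\psi$. Then $h^{-1}\psi$ is the Taylor series in $x$ of a function that is meromorphic on $\C\times\DD'$ and holomorphic near $\{0\}\times\DD'$.
\end{theorem}

\begin{proof}
Evaluate \eqref{eq:factor} at $t\in\DD'$ and multiply on the right by $e^{x\Lambda k}$. This gives the identity
\begin{equation}
 \cF(x,t)\chi=e_0e^{x\Lambda k},\qquad \cF(x,t)=\Pi_+T_t+J_x\Pi_-T_t,
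 \label{eq:fredholm}
\end{equation}
in $\cH_+[[x]]$. The operator $\cF$ on $\cH_+$ is holomorphic on $\C\times\DD'$, and $\cF(0,t)$ is invertible. So \eqref{eq:fredholm} has only one formal solution, and $\chi$ is the Taylor series of $\cF^{-1}(e_0e^{x\Lambda k})$.

Given $R$, choose $p$ with $\|J_x-J_x\Pi^p\|\le1/2$ for $|x|<R$. Then $\cF=\cF_0+J_x\Pi^pT_t$ with $\|\cF_0-I\|\le3/4$, and
\[
 \cF^{-1}=\cF_0^{-1}-\cF_0^{-1}J_x\,Q^{-1}\,\Pi^pT_t\cF_0^{-1},\qquad Q=I+\Pi^pT_t\cF_0^{-1}J_x .
\]
Here $Q$ acts on the finite-dimensional range of $\Pi^p$. It is holomorphic and equals $I$ at $x=0$. Hence $\cF^{-1}$ is meromorphic for $|x|<R$. Since $R$ is arbitrary, $\chi$ continues to a meromorphic $\cH_+$-valued function on $\C\times\DD'$.

Define $\ell_t:\cH_+\to\C^N$ as follows. A monomial $ck^{nq+i}$ placed in block $i$ is sent to $c\,\partial_t^q\partial_x^i\psi(0,t)$, and all other monomials are sent to zero. On $\DD'$ the Cauchy estimates give $|\partial_t^q\partial_x^i\psi(0,t)|\le C^{q+1}q!$, whereas
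\[
 \omega_{nq+i}\ge((nq)!)^{1/n}\rho^{-nq}\ge q!\,\rho^{-nq}.
\]
So $\ell_t$ is bounded and holomorphic in $t$ when $\rho$ is small. By \eqref{eq:propagate}, $h^{-1}\psi=\ell_t(\chi)$.
\end{proof}

\subsection{The nonlinear theorems}

\begin{theorem}[One symmetry implies the Painlev\'e property]\label{thm:main}
Suppose that \eqref{eq:K} has a nonresonant symmetry \eqref{eq:G}. Let $u$ be a holomorphic solution on $V\times\DD$, and define $h$ by \eqref{eq:h} with $L_{n-1}=(\partial f/\partial u_{n-1})[u]$. Then, for every holomorphic solution $\psi$ of the linearized equation on $V\times\DD$, the function $h^{-1}\psi$ continues meromorphically to $\C\times\DD$. This applies in particular to $h^{-1}u_x$ and $h^{-1}u_t$.

If the system is normalized, then $h=I$, and $u_x$ and $u_t$ themselves continue meromorphically to $\C\times\DD$.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:ZS} and~\ref{prop:flow}, Theorem~\ref{thm:linear} applies near every point of $\DD$. The resulting continuations agree with $h^{-1}\psi$ near $x=0$, so they agree with each other.
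\end{proof}

The polar set does not meet $V\times\DD$. In particular, for each fixed $t\in\DD$ the continuation is a meromorphic function of $x\in\C$.

Equations with a nonconstant leading coefficient are known to require a hodograph-type change of variable before the Painlev\'e test is applied \cite{CFA}. The next theorem justifies this practice in the scalar case.

\begin{theorem}[Fully nonlinear scalar equations]\label{thm:scalar}
Let a scalar equation $u_t=K(u,\dots,u_n)$, $n\ge2$, have a symmetry of order $j\ge2$ coprime to $n$. Let $u$ be a holomorphic solution near the origin along which $\partial K/\partial u_n\ne0$, and put
\[
 \varrho=(\partial K/\partial u_n)^{-1/n},\qquad \xi=\int_0^x\varrho[u]\dd x .
\]
In the variables $(\xi,t)$, the ratio of any two nonzero holomorphic solutions of the linearized equation continues meromorphically to $\C\times\DD'$, for some disc $\DD'\ni0$. In particular $u_t/u_x$ does so, unless $u_x\equiv0$.
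\end{theorem}

\begin{proof}
The coefficient of $D_x^{n+j-1}$ in \eqref{eq:frechet} gives $D_x(\varrho^{\,j}\,\partial G/\partial u_j)=0$. Hence $\partial G/\partial u_j=b\varrho^{-j}$ with a constant $b\ne0$.

Replace $x$ by the formal coordinate $z=\int_0^x\widehat\varrho\dd x$ on $\cR$, which equals $\xi$ at $\tau=0$. The derivations $\partial_x,\partial_t,\partial_\tau$ become
\[
 \widehat\varrho\,\partial_z,\qquad\partial_t+z_t\partial_z,\qquad\partial_\tau+z_\tau\partial_z .
\]
Thus \eqref{eq:ZS} keeps its form, and the new operators have leading terms $\partial_z^n$ and $b\,\partial_z^j$. The series $z_t$ and $z_\tau$ vanish at $x=0$, and their $x$-derivatives are $\widehat{D_t\varrho}$ and $\widehat{D_\tau\varrho}$. So at $z=0$ every $z$-derivative of every new coefficient has the form $\widehat X|_{x=0}$.

By Proposition~\ref{prop:flow}, the new pair is admissible. Apply Theorem~\ref{thm:linear}. The scalar factor $h$ cancels from the ratio.
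\end{proof}

\section{The Painlev\'e test and the traveling-wave genus}
\subsection{Necessity of the WTC conditions}
Let $f$ be a polynomial. Choose rational numbers $w_\alpha$, give $u_i^\alpha$ the weight $w_\alpha+i$, and assume that all monomials of $f^\alpha$ have weight at most $w_\alpha+n$. Let $K_{\rm top}$ be the part of $K$ that attains this weight. A \emph{dominant balance} is a solution $u^\alpha=c_\alpha x^{-w_\alpha}$ of $K_{\rm top}=0$. A number $r\in\C$ is a \emph{resonance} if the linearization of $K_{\rm top}=0$ at the balance has a nonzero solution $(v_\alpha x^{r-w_\alpha})_\alpha$.

The last step of the test examines formal solutions
\begin{equation}
 u^\alpha=\sum_{r\in d^{-1}\mathbb Z_{\ge0}}p_r^\alpha(t,\log\phi)\,\phi^{\,r-w_\alpha},\qquad \phi=x-x_0(t).
 \label{eq:psi}
\end{equation}
Here $d$ is a positive integer and the $p_r^\alpha$ are polynomials in $\log\phi$, with $p_0^\alpha$ free of logarithms. Their coefficients and $x_0$ are holomorphic on a common disc. A failed compatibility condition appears as a logarithm in \eqref{eq:psi}.

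\begin{theorem}[WTC conditions]\label{thm:wtc}
Let \eqref{eq:K} be polynomial and normalized, and let it have a nonresonant symmetry with $g$ entire. Then:
\begin{enumerate}
\item[(a)] in every dominant balance, $w_\alpha\in\mathbb Z$ whenever $c_\alpha\ne0$;
\item[(b)] for every resonance, $r-w_\alpha\in\mathbb Z$ whenever $v_\alpha\ne0$;
\item[(c)] for every formal solution \eqref{eq:psi}, $u_x$ is a Laurent series in $\phi$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\delta>0$, the substitution $u^\alpha(x)\mapsto\delta^{w_\alpha}u^\alpha(\delta x)$ turns the ordinary differential equation $K=0$ into an equation $K_\delta=0$, and $K_\delta\to K_{\rm top}$ as $\delta\to0$. Solutions of $K=0$ are stationary solutions of \eqref{eq:K}. By Theorem~\ref{thm:main}, if a solution of $K_\delta=0$ can be continued once around the unit circle, then its derivative returns to its initial germ. By continuous dependence on parameters, the same holds for $K_{\rm top}=0$.

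Applied to the balance, this says that $w_\alpha c_\alpha x^{-w_\alpha-1}$ is single-valued, which is (a). Applying it to nearby solutions and differentiating in the initial data shows that $(r-w_\alpha)v_\alpha x^{r-w_\alpha-1}$ is single-valued, which is (b).

For (c), fix $t_0$ and $R>0$. Put $\phi=\delta z$ and $t=t_0+\delta^ns$, and multiply $u^\alpha$ by $\delta^{w_\alpha}$. The equation becomes
\[
 u_s=K_\delta[u]+\delta^{n-1}x_0'(t_0+\delta^ns)\,u_z .
\]
It is of Cauchy--Kovalevskaya type in $z$, with coefficients bounded as $\delta\to0$. A sufficiently long truncation of \eqref{eq:psi} solves it with error $O(\delta^R)$. The truncation is holomorphic and uniformly bounded for $z$ near the path $e^{i\vartheta}$, $0\le\vartheta\le2\pi$, and for $s$ in a disc of radius comparable to $\delta^{-n}$.

Take the exact solution with the same Cauchy data at $z=1$. Each application of the Cauchy--Kovalevskaya theorem advances it a fixed distance along the path and reduces the radius in $s$ by a fixed amount. At each step the solution depends Lipschitz continuously on the data and on the inhomogeneous term. After a number of steps independent of $\delta$, it has been continued around the circle and is still within $O(\delta^R)$ of the truncation.

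By Theorem~\ref{thm:main}, the $z$-derivative of the exact solution is single-valued. Hence the $z$-derivative of the truncation, at $z=1$ and $s=0$, changes by $O(\delta^R)$ when $\log\phi$ increases by $2\pi i$. The functions $\delta^r(\log\delta)^p$ are asymptotically independent, so each term of $u_x$ with $r<R$ is unchanged. A power of $\phi$ times a nonzero polynomial in $\log\phi$ is unchanged only if the power is an integer and the polynomial is constant. Since $R$ and $t_0$ are arbitrary, (c) follows.
\end{proof}

The theorem covers nonprincipal balances and negative resonances as well as principal ones.

\subsection{Reductions and algebraic curves}
The first part of the next statement is the Ablowitz--Ramani--Segur conjecture for this class of systems and reductions, with a symmetry in place of inverse scattering.

\begin{corollary}[Meromorphic reductions and genus bound]\label{cor:genus}
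Let \eqref{eq:K} be normalized and have a nonresonant symmetry. Let
\[
 u=\Theta(t)\,U(z)+u_*(t),\qquad z=p(t)x+q(t),
\]
be a local holomorphic solution, with $\Theta$ invertible and $p\ne0$. This includes traveling waves and self-similar solutions. Then $U'$ is meromorphic on $\C$. If two components of $U',U'',\dots$, not both constant, satisfy an irreducible algebraic relation, then the corresponding curve has genus at most one.
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{thm:main} at a fixed time. The second follows from Picard's theorem \cite{Picard}: a curve of genus at least two has no nonconstant parametrization by functions meromorphic on $\C$.
\end{proof}

\section{Example: generalized KdV equations and systems}\label{sec:example}
\subsection{The scalar family}
Suppose that \eqref{eq:gkdv} has a symmetry of order $j\ge2$ not divisible by $3$. Its leading coefficient is constant, as in the proof of Theorem~\ref{thm:scalar}, so it is nonresonant. For a nonconstant local solution, Theorem~\ref{thm:main} shows that
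\[
 P_m(u)=-(u_t+\kappa u_{xxx})/u_x
\]
is meromorphic on $\C\times\DD$. Applying $u_x^{-1}\partial_x$ a total of $m-1$ times shows that $u$ itself is meromorphic.

Traveling waves lie on curves $(U')^2=R_{m+2}(U)$, where $R_{m+2}$ is a polynomial of degree $m+2$, and the generic genus is $\lfloor(m+1)/2\rfloor$ \cite{Salas}. Meromorphy forces this genus to be one, by Picard's theorem. It also forces the exponent $-2/m$ to be an integer. Conversely, for $m\le2$ the fifth-order KdV and modified KdV flows provide a symmetry.

For this family the separate facts are classical. Theorem~\ref{thm:main} shows that the two thresholds of \cite{Salas} have a common cause.

\subsection{Any number of components}

\begin{corollary}[Multicomponent degree threshold]
Let $F:\C^N\to\C^N$ be a polynomial map of degree $m+1$ whose top homogeneous part $F_{m+1}$ vanishes only at the origin. If $m\ge3$, then
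\[
 u_t=\partial_x\bigl(Au_{xx}+F(u)\bigr)
\]
has no entire nonresonant symmetry of any order.
\end{corollary}

\begin{proof}
The map $A^{-1}F_{m+1}$ induces a holomorphic self-map of $\mathbb P^{N-1}$, which has a fixed point by the Lefschetz theorem. So $A^{-1}F_{m+1}(c)=\lambda c$ for some $c\ne0$ and $\lambda\ne0$. Put $w=2/m$ and rescale $c$ so that $\lambda=-w(w+1)$. Then $cx^{-w}$ is a dominant balance with $w\notin\mathbb Z$, and Theorem~\ref{thm:wtc}(a) applies.
\end{proof}

In the positive direction, the system $u_t=u_{xxx}+u\circ u_x$ over any finite-dimensional Jordan algebra has a fifth-order symmetry with $B=I$ \cite{Svinolupov}. The nonlinear Schr\"odinger system has $A=\operatorname{diag}(i,-i)$ and a third-order symmetry with $B=I$. Both are normalized and satisfy \eqref{eq:NR}, so Theorem~\ref{thm:main} applies to them without reference to their Lax pairs.

\section{Which restrictions are needed?}
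Some condition on the symmetry is unavoidable. Equation \eqref{eq:gkdv} with $m=3$ has branched solutions, yet it has the symmetries $u_x$ and $K$, of orders $1$ and $n$. Its direct sum with KdV has a fifth-order symmetry with $B=\operatorname{diag}(0,1)$. Thus none of the conditions $j\ge2$, $\gcd(n,j)=1$ and $\det B\ne0$ can simply be omitted. We do not know whether the last condition in \eqref{eq:NR} is needed.

The gauge factor is also necessary. The Ibragimov--Shabat equation
\[
 u_t=u_{xxx}+3u^2u_{xx}+9uu_x^2+3u^4u_x
\]
has a fifth-order symmetry \cite{MSS} and the branched solution $u=(2x)^{-1/2}$. Here $h$ is a constant multiple of $x^{-1/2}$, and $h^{-1}u_x$ is a multiple of $1/x$, as Theorem~\ref{thm:main} requires.

Finally, the conclusion must concern $u_x$ rather than $u$. The potential modified KdV equation $u_t=u_{xxx}-2u_x^3$ is normalized and has a fifth-order symmetry, but it has the solution $u=\log x$.

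\section{Conclusions}
One nonresonant symmetry controls the singularities of all local holomorphic solutions of a semilinear evolution system. On a line $x=\mathrm{const}$, the formal symmetry flow is Gevrey regular. It therefore block-diagonalizes the linearized equation by a symbol of Gevrey order $\sigma<1$, and continuation in $x$ becomes a Fredholm problem that depends on $x$ as an entire function.

For normalized systems, branching of $u_x$ in a WTC expansion and traveling-wave curves of higher genus are thus proofs that no such symmetry exists. Systems with a singular dispersion matrix, and the converse passage from meromorphy to a symmetry, lie outside the present argument.

\appendix
\section{Product estimate for symbols}\label{app:product}
We prove \eqref{eq:n1}. Consider the derivative of $a$ at the origin with index $(l',q',s')$ and that of $b$ with index $(l'',q'',s'')$. Let $\nu'$ and $\nu''$ be the corresponding values of $\nu$. By \eqref{eq:leibniz} and the Leibniz rule, their product contributes to $ab$ once for each $0\le e\le q''$. It does so at the index
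\[
 (l'+l''+ne,\ q'+q''-e,\ s'+s''),
\]
with the factor
\[
 \Gamma=\binom{-l'/n}{e}\binom{q'+q''-e}{q''-e}\binom{s'+s''}{s''}.
\]
Since $\sigma n\ge1$, the value of $\nu$ at this index is at least $\nu'+\nu''$.

We have $\bigl|\binom{-l'/n}{e}\bigr|\le\binom{\lfloor l'/n\rfloor+e}{e}$. Moreover $\nu'\ge\lfloor l'/n\rfloor+q'+s'$ and $\nu''\ge q''+s''$. Vandermonde's identity therefore gives
\[
 |\Gamma|\le\binom{\lfloor l'/n\rfloor+q'+s'+q''+s''}{q''+s''}\le\binom{\nu'+\nu''}{\nu''},
 \qquad\text{so}\qquad\frac{|\Gamma|}{\nu!}\le\frac1{\nu'!\,\nu''!}.
\]
The powers of $\eps$ leave the extra factor $(\eps_0^n/\eps_1)^e\le2^{-e}$. Summing over $e$ and over both indices gives \eqref{eq:n1}.

\section{Estimate of the operator $T_t$}\label{app:T}
We prove Proposition~\ref{prop:ops}(a). The letter $C$ denotes constants independent of $\rho$. Since $S^0\in\cG$,
\[
 |\partial_t^qS_l(0)|\le C^{l+q}\lfloor\sigma l+q\rfloor!\le C^{l+q}(l!)^\sigma q!\qquad(l\ge1).
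\]
Summing the Taylor series and using the Cauchy estimates, we find a disc $\DD'$ on which
\begin{equation}
 |\partial_t^eS_l(t)|\le C^{l+e}(l!)^\sigma e!\,.
 \label{eq:Sl}
\end{equation}

Put $\mu_p=\max(p,1-p)$, so that $\mu_p\ge\max(|p|,1)$. By \eqref{eq:weights}, $\omega_{p-1}/\omega_p=\rho\mu_p^{-\sigma}$ for all $p\in\mathbb Z$. Hence
\[
 \frac{\omega_{r-l-ne}}{\omega_r}=\rho^{\,l+ne}\prod_{i=0}^{l+ne-1}\mu_{r-i}^{-\sigma}.
\]
Split the first $ne$ numbers $\mu_{r-i}$ into $e$ consecutive groups of length $n$, labeled $b=0,\dots,e-1$. Each number in group $b$ is at least $\max(1,|r-nb|/n)$. Since $\sigma n\ge1$, the product of the $\sigma$th powers of these $ne$ numbers is at least
\[
 \prod_{b<e}\frac{|r-nb|}{n}=e!\,\Bigl|\binom{r/n}{e}\Bigr| .
\]
The remaining $l$ consecutive numbers have product at least $\min_ii!\,(l-i)!\ge2^{-l}l!$. Therefore
\[
 \Bigl|\binom{r/n}{e}\Bigr|\,e!\,(l!)^\sigma\,\frac{\omega_{r-l-ne}}{\omega_r}\le2^l\rho^{\,l+ne}.
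\]
With \eqref{eq:Sl}, the term $(l,e)$ of \eqref{eq:T} has operator norm at most $C^{l+e}2^l\rho^{\,l+ne}$ on $\DD'$, and it is holomorphic in $t$. For small $\rho$, the sum over $l\ge1$ and $e\ge0$ converges uniformly and is at most $1/2$.

\end{document}
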